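\documentclass[preprint,12pt]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,xspace,hyperref}

\newcommand{\mcs}{\textup{\textsc{MCS}}\xspace}
\newcommand{\NN}{\mathrm{NN}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cF}{\mathcal{F}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\begin{frontmatter}

\title{Minimum Consistent Subsets on Trees: Linear Time and Tight Exponential Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A set $S$ of vertices in a vertex-colored graph is consistent if every vertex finds its own color among its nearest members of $S$. The Minimum Consistent Subset (\mcs) problem asks for a smallest such set. For trees with $n$ vertices and $c$ colors, Banik et al.\ solved it in $\Oh(2^{6c}n^6)$ time, and Ganian, Vasilakis and Wietheger improved the dependence on $c$ to $9^cn^{\Oh(1)}$.

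We solve \mcs on trees in $\Oh(4^cn)$ time, which is linear for every fixed number of colors, and also in $3^cn^2(c\log n)^{\Oh(1)}$ time. On trees of bounded degree the base $3$ drops to $2$. We also count the consistent subsets of each size in $3^cn^{\Oh(1)}$ time, even in the presence of edge lengths. Three matching lower bounds accompany these algorithms. Unconditionally, $3$ is the optimal base for $(\min,+)$ dynamic programming with vertex costs. Unless CNF-SAT with clauses of unbounded width can be solved exponentially faster than by exhaustive search, $3$ is the optimal base for counting, and $2$ is the optimal base for \mcs on trees of maximum degree three.
\end{abstract}

\end{frontmatter}

\section{Introduction}

A nearest neighbor classifier has to store and search its training set, so it is useful to discard as many training points as possible. Hart~\cite{hart} proposed to keep a subset that still classifies every training point correctly. Finding a smallest subset with this property is NP-hard in the Euclidean plane, even with two classes~\cite{wilfong,kkr}. We study the problem when distances are measured in a tree.

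We write $[c]=\{1,\dots,c\}$. Let $T$ be a tree on $n$ vertices with a coloring $C:V(T)\to[c]$, which need not be proper. For a set $U$ of vertices, $C(U)$ is the set of colors occurring in $U$. The length of the path between $u$ and $v$ is $d(u,v)$, and edges have length one unless we say otherwise. For a nonempty set $S$, let $d(v,S)=\min_{s\in S}d(v,s)$ and $\NN(v,S)=\{s\in S:d(v,s)=d(v,S)\}$.

\begin{definition}{\bf Consistent Subset}\\
A nonempty set $S\subseteq V(T)$ is \emph{consistent} if $C(v)\in C(\NN(v,S))$ for all $v\in V(T)$. The \mcs problem asks for a consistent subset of minimum size.
\end{definition}

Dey, Maheshwari and Nandy gave polynomial-time algorithms for several special kinds of trees~\cite{dmn23} and for all trees with two colors~\cite{dmn21}. Arimura et al.~\cite{arimura} handled $c$ colors in $\Oh(2^{4c}n^{2c+3})$ time. Banik et al.~\cite{banik} proved that the problem is NP-complete on trees and fixed-parameter tractable in $c$, with running time $\Oh(2^{6c}n^6)$. Other structural parameters were considered in~\cite{bprrs}.

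The closest earlier work is that of Ganian, Vasilakis and Wietheger~\cite{gvw}. They solve the problem on edge-weighted graphs of treewidth $t$ in $3^{c(t+1)}n^{t+\Oh(1)}$ time, which is $9^cn^{\Oh(1)}$ on trees. Our dynamic program builds on both \cite{banik} and \cite{gvw}. Recording a distance together with the set of colors at that distance comes from~\cite{banik}. Keeping a promised color set along with its already witnessed part, and combining tables by cover products, comes from~\cite{gvw}.

Two of our lower bounds assume the \emph{CNF-SAT hypothesis} of Cygan et al.~\cite{cygan}: for no $\varepsilon>0$ can satisfiability of CNF formulas with $N$ variables and $M$ clauses be decided in $(2-\varepsilon)^N(N+M)^{\Oh(1)}$ time. Clauses may have any width. This hypothesis remains open after the recent refutations of the exponential time hypothesis for fixed width; see~\cite[Section~1.2]{mit}.

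{\bf New Results:}
Our main result, Theorem~\ref{thm:main} in Section~\ref{sec:linear}, computes a minimum consistent subset of a tree within each of the time bounds
\[
\Oh(4^c\,n)\qquad\text{and}\qquad 3^c\,n\,\ell\,(c\log n)^{\Oh(1)},
\]
where $\ell\le n$ is the size of the solution. On trees of bounded degree, $3^c$ can be replaced by $2^c$. To our knowledge, no linear-time algorithm was known even for two colors. The underlying recurrence is developed in Section~\ref{sec:dp}. It also counts consistent subsets in $3^cn^{\Oh(1)}$ time and allows arbitrary edge lengths.

We then prove three matching lower bounds, using the gadgets of Section~\ref{sec:gadgets}. Section~\ref{sec:pure} shows, with no hypothesis, that $3$ is the optimal base for $(\min,+)$ circuits. These model dynamic programs that use only minima and sums, as the one in~\cite{banik} does. Under the CNF-SAT hypothesis, no algorithm of any kind improves the base $3$ for counting (Section~\ref{sec:count}) or the base $2$ for \mcs on subcubic trees (Section~\ref{sec:cubic}). For unrestricted minimization algorithms on trees of unbounded degree, our bounds leave the optimal base between $2$ and $3$.

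\section{Preliminary Results}\label{sec:pre}

Running times refer to a word RAM with words of $\Omega(c+\log n)$ bits. In this section and the next, each edge $uv$ may have a positive rational length $w(uv)$.

A \emph{labeling} assigns to every vertex $v$ a number $r_v\ge0$ and a set $A_v\subseteq[c]$. A neighbor $u$ \emph{supplies} $v$ if $r_v=r_u+w(uv)$. Let $O_v(r)=\{C(v)\}$ if $r=0$, and $O_v(r)=\emptyset$ otherwise. The labeling is \emph{valid} if the following hold.
\begin{enumerate}
\item[(L1)] $|r_u-r_v|\le w(uv)$ for every edge $uv$.
\item[(L2)] $C(v)\in A_v$ for every vertex $v$.
\item[(L3)] $A_v=O_v(r_v)\cup\bigcup\{A_u: u\text{ supplies }v\}$ for every vertex $v$.
\end{enumerate}

\begin{lemma}\label{lem:label}
Setting $r_v=d(v,S)$ and $A_v=C(\NN(v,S))$ defines a bijection from consistent subsets $S$ to valid labelings. Its inverse is $S=\{v:r_v=0\}$.
\end{lemma}

\begin{proof}
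When $r_v=d(v,S)$ for all $v$, the set $\NN(v,S)$ of a vertex $v\notin S$ is the union of the sets $\NN(u,S)$ of its suppliers. Hence a consistent subset gives a valid labeling.

Conversely, take a valid labeling and let $S=\{v:r_v=0\}$. By (L2) and (L3), every vertex outside $S$ has a supplier. Following suppliers from $v$, we reach $S$ along a path of length $r_v$. With (L1), this gives $r_v=d(v,S)$. Induction on $r_v$, using (L3), now gives $A_v=C(\NN(v,S))$. So $S$ is consistent by (L2).
\end{proof}

Let $f,g$ map the subsets of an $a$-element set to a commutative semiring. Their \emph{cover product} is $(f*g)(B)=\sum_{X\cup Y=B}f(X)g(Y)$. The following facts are standard; see Bj\"orklund et al.~\cite{bhkk}.

\begin{lemma}\label{lem:cover}
All sums $\sum_{X\subseteq B}f(X)$ and $\sum_{X\supseteq B}f(X)$ can be computed with $\Oh(a2^a)$ additions. Over a ring, these transforms can be inverted at the same cost. A cover product takes $\Oh(3^a)$ semiring operations, or $\Oh((a+1)2^a)$ ring operations.
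\end{lemma}

\begin{proof}
The transforms and their inverses are applied one element at a time. The first transform turns a cover product into a pointwise product, which gives the bound for rings. Over a semiring, split each function according to whether a fixed element is absent or present. Then $(f*g)_0=f_0*g_0$ and $(f*g)_1=f_0*g_1+f_1*(g_0+g_1)$, so three recursive calls suffice.
\end{proof}

\begin{lemma}\label{lem:stack}
A stack of word-sized integers can support pushes, pops, and queries for a minimum in a range of positions, each in constant amortized time.
\end{lemma}

\begin{proof}
Alstrup and Holm~\cite{ah} maintain a node-weighted tree under insertion of leaves and path-minimum queries in constant time per operation. Make each pushed entry a new leaf whose parent is the entry below it, or a dummy root. Keep the nodes of the current stack in an array. A range of positions is then a path in the tree.
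\end{proof}

\section{\mcs on Trees: An Algorithm with Base Three}\label{sec:dp}

Give each vertex $v$ a value $x_v$ in a commutative semiring. We compute
\[
\Phi=\sum_{S\text{ consistent}}\ \prod_{v\in S}x_v .
\]
With $x_v=z$ in $\mathbb Z[z]$, this counts the consistent subsets of each size. In the $(\min,+)$ semiring, it is the minimum cost of a consistent subset. A condition in square brackets stands for the unit of the semiring if it holds, and for the zero otherwise.

Root $T$ arbitrarily, and let $T(v)$ be the subtree rooted at $v$. We restrict the numbers $r_v$ to the $\Oh(n^2)$ distances occurring in $T$. By Lemma~\ref{lem:label}, this loses no valid labeling.

\noindent{\bf Intuition:}
Colors cross an edge in at most one direction. A subtree therefore communicates with its parent through a single color set. A pair of nested sets is needed only while the children of one vertex are being combined.

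\begin{definition}{\bf Partial Labeling}\\
A \emph{partial labeling at $v$} is a labeling of $T(v)$ satisfying (L1) and (L2) throughout $T(v)$, and (L3) at all vertices other than $v$. Its \emph{type} is $(r_v,A_v,B_v)$, where $B_v$ is the union of $O_v(r_v)$ and the sets $A_u$ of the children supplying $v$. Its \emph{value} is the product of all $x_u$ with $r_u=0$.
\end{definition}

For $B\subseteq A$, let $Q_v(r,A,B)$ be the sum of the values of the partial labelings of type $(r,A,B)$. Define
\begin{equation}\label{eq:tables}
\begin{gathered}
D_v(r,A)=Q_v(r,A,A),\qquad E_v(r)=\sum_A D_v(r,A),\\
U_v(r,X)=\sum_B Q_v(r,B\cup X,B).
\end{gathered}
\end{equation}
Thus $D_v$ and $E_v$ apply when the parent does not supply $v$, and $U_v(r,X)$ applies when it supplies the set $X$. Entries with an inadmissible $r$ are zero. By Lemma~\ref{lem:label}, $\Phi$ is the sum of all $E_v(r)$ at the root $v$.

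Fix $v$ and $r$. For a child $u$, with $w=w(uv)$, put
\[
F_u(X)=D_u(r-w,X),\qquad K_u(A)=U_u(r+w,A)+\sum_{|r'-r|<w}E_u(r').
\]
For a set $I$ of children, let $G_I$ be the cover product of the functions $F_u$, $u\in I$, and of the function $X\mapsto[X=O_v(r)]$. If $r=0$, multiply $G_I$ by $x_v$.

\begin{lemma}\label{lem:rec}
With $L=\{C(v)\}$, we have for all $B\subseteq A$
\begin{equation}\label{eq:rec}
Q_v(r,A,B)=[L\subseteq A]\ \sum_I G_I(B)\prod_{u\notin I}K_u(A).
\end{equation}
\end{lemma}

\begin{proof}
Once $r_v=r$ and $A_v=A$ are fixed, (L1) leaves three cases for each child $u$.
\begin{description}
\item[Case 1:] $r_u=r-w$. The child supplies $v$, and (L3) at $u$ says $A_u=B_u$. It contributes $F_u(A_u)$ and adds $A_u$ to $B_v$.
\item[Case 2:] $|r_u-r|<w$. Neither vertex supplies the other, and again $A_u=B_u$. The child contributes $E_u(r_u)$.
\item[Case 3:] $r_u=r+w$. Here $v$ supplies $u$, and (L3) at $u$ says $A_u=B_u\cup A$. The child contributes $U_u(r+w,A)$.
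\end{description}
No other condition links different children. Summing over the set $I$ of children in Case~1 gives~\eqref{eq:rec}, where the first factor enforces (L2) at $v$.
\end{proof}

A \emph{merge of $k$ children} computes $D_v(r,\cdot)$, $E_v(r)$ and $U_v(r,\cdot)$ by \eqref{eq:tables} and \eqref{eq:rec} from $k$ pairs $(F_u,K_u)$ and an arbitrary set $L$.

\begin{lemma}\label{lem:merge}
A merge of $k$ children can be performed with
\begin{enumerate}
\item[(a)] $\Oh((k+1)4^c)$ operations over any commutative semiring;
\item[(b)] $\Oh((k+1)c3^c)$ operations over a commutative ring;
\item[(c)] $\Oh((k+1)2^kc2^c)$ operations over a commutative ring;
\item[(d)] $(3+\varepsilon)^c(k+2)^{\Oh(1)}$ operations over $(\min,+)$, for any fixed $\varepsilon>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) and (b). Fix $A$. The sum in~\eqref{eq:rec} is the cover product of $G_\emptyset$ and the $k$ functions $X\mapsto F_u(X)+[X=\emptyset]K_u(A)$. Only subsets of $A$ are needed. Apply Lemma~\ref{lem:cover}, and use $\sum_A3^{|A|}=4^c$ and $\sum_A2^{|A|}=3^c$. Next,
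\[
U_v(r,X)=\sum_{A\supseteq X}\ \sum_{A\setminus X\subseteq B\subseteq A}Q_v(r,A,B).
\]
For each $A$, one transform gives all the inner sums. This takes $\Oh(c3^c)$ further additions.

(c). Treat each of the $2^k$ sets $I$ separately. Compute $G=G_I$ and $K(A)=[L\subseteq A]\prod_{u\notin I}K_u(A)$. The contribution to $D_v(r,A)$ is $K(A)G(A)$. An inverse transform gives $\widetilde K$ with $K(A)=\sum_{Y\supseteq A}\widetilde K(Y)$. The contribution to $U_v(r,X)$ is
\[
\sum_BK(B\cup X)G(B)=\sum_{Y\supseteq X}\widetilde K(Y)\sum_{B\subseteq Y}G(B),
\]
which takes two more transforms.

(d). Fix $\delta>0$. A term of the fully expanded sum~\eqref{eq:rec} specifies the supplying children and their sets. Greedily pick suppliers as long as one of them adds more than $\delta c$ new colors. This gives a set $J$ of at most $1/\delta$ children, after which every supplier adds at most $\delta c$ colors.

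We try all sets $J$ of at most $1/\delta$ children. The table $G_J$ does not depend on $A$ and takes $\Oh(3^c/\delta)$ operations. Start with the value $G_J(B)$ in each state $(A,B)$, $B\subseteq A$, and insert the other children one by one. A child $u$ may keep the state at cost $K_u(A)$. It may also move to $(A,B\cup X)$, where $X\subseteq A\setminus B$ and $|X|\le\delta c$, at cost
\[
\min\{F_u(X'):X\subseteq X'\subseteq B\cup X\}.
\]
One transform for each set $B\cup X$ gives these costs in $\Oh(c3^c)$ operations. The procedure generates only terms of~\eqref{eq:rec}, and it generates each at least once, so it finds their minimum. Each state has $\Oh(\sum_{j\le\delta c}\binom cj)$ moves per child. Taking $\delta$ small gives the bound.
\end{proof}

\noindent{\bf Running time of the algorithm.}
We perform one merge for each of the polynomially many pairs $(v,r)$, working from the leaves to the root. Over $\mathbb Z[z]$, all polynomials have degree at most $n$ and coefficients of polynomial bit length. Parts (b) and (d) give the following.

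\begin{theorem}\label{thm:three}
Let $T$ be a $c$-colored tree with positive edge lengths. The number of consistent subsets of each size can be computed in time $3^c$ times a polynomial in the input length. For every fixed $\varepsilon>0$, the minimum cost of a consistent subset can be computed from the vertex costs by a fixed sequence of $(3+\varepsilon)^cn^{\Oh(1)}$ minima and sums.
\end{theorem}

\section{\mcs on Trees: A Linear-Time Algorithm}\label{sec:linear}

From now on, edges have length one. In this section we work over $(\min,+)$ with all $x_v=1$, and $r$ ranges over the nonnegative integers. An impossible entry has value $\infty$. Let $h(v)$ be the height of $T(v)$.

\noindent{\bf Intuition:}
There can be $\Theta(n^2)$ relevant pairs $(v,r)$. We show that only $\Oh(n)$ of them need a merge and only $\Oh(cn)$ need to be visited. Any other entry can be recovered by a lookup and a range-minimum query.

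\begin{lemma}\label{lem:short}
If $r>h(v)$, then $D_v(r,\cdot)=\infty$. Moreover, $U_v(r,X)$ is $0$ if $C(T(v))\subseteq X$, and $\infty$ otherwise.
\end{lemma}

\begin{proof}
By (L1), a partial labeling with $r_v=r$ has no vertex $u$ with $r_u=0$. A vertex supplying its parent would have to be supplied by a child, that child by one of its own children, and so on without end. So every vertex other than $v$ is supplied by its parent alone. Hence $B_v=\emptyset$ and all sets $A_u$ equal $A_v$. This labeling satisfies (L2) exactly when $C(T(v))\subseteq A_v$.
\end{proof}

Call a child $u$ \emph{short for $r$} if $h(u)<r-1$. By Lemma~\ref{lem:short}, it can be left out of the merge for $(v,r)$ if we add $C(T(u))$ to $L$.

\noindent{\bf Long paths.}
Link every internal vertex to one child of greatest height, and call its other children \emph{light}. This partitions $V(T)$ into paths, the usual long-path decomposition (see~\cite{bfc}). We process a path after all paths hanging from it.

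Fix a path $v_0,v_1,\dots,v_m$, listed from its leaf upwards, so that $h(v_i)=i$. Write $D_i,E_i,U_i$ for the tables of $v_i$, and set $D_{-1}=E_{-1}=\infty$ and $U_{-1}=0$. Consider the tree formed by $v_i$ and the subtrees of its light children. Let $k_i\le i$ be its height and $L_i$ its set of colors.

If $r>k_i$, all light children of $v_i$ are short. Then \eqref{eq:tables} and \eqref{eq:rec} become
\begin{align}
D_i(r,A)&=\begin{cases}D_{i-1}(r-1,A)&\text{if }L_i\subseteq A,\\ \infty&\text{otherwise,}\end{cases}\label{eq:farD}\\
U_i(r,X)&=\begin{cases}\min\{E_{i-1}(r-1),E_{i-1}(r),U_{i-1}(r+1,X)\}&\text{if }L_i\subseteq X,\\ \min_{B\supseteq L_i\setminus X}D_{i-1}(r-1,B)&\text{otherwise.}\end{cases}\label{eq:farU}
\end{align}

Recurrence~\eqref{eq:farD} keeps $p=i-r$ fixed and only erases entries. We track the colors it has already enforced. For $0\le p\le i$, define the \emph{tag}
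\[
\Lambda_i(p)=\begin{cases}\emptyset&\text{if }i-p\le k_i,\\ \Lambda_{i-1}(p)\cup L_i&\text{otherwise.}\end{cases}
\]
Induction on $i$ shows that $\Lambda_i(0)\supseteq\Lambda_i(1)\supseteq\dots\supseteq\Lambda_i(i)$, and that $D_i(i-p,A)=\infty$ unless $\Lambda_i(p)\subseteq A$.

\begin{definition}{\bf Active Pair}\\
A pair $(i,r)$ is a \emph{merge pair} if $0\le r\le k_i$. It is a \emph{filter pair} if $k_i<r\le i$ and $L_i\not\subseteq\Lambda_{i-1}(i-r)$. Pairs of these two kinds are \emph{active}.
\end{definition}

Since the tags are nested, the active pairs $(i,r)$ for a given $i$ are exactly those with $0\le r\le\rho_i$, for some $\rho_i\le i$.

\begin{lemma}\label{lem:active}
Over all long paths, there are at most $2n$ merge pairs and at most $2cn$ filter pairs. With short children left out, the merges for all merge pairs involve at most $4n$ children in total.
\end{lemma}

\begin{proof}
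A light child $u$ is the top of a long path with $h(u)+1$ vertices. Hence the sum of $h(u)+1$ over all light children is at most $n$. Each nonzero $k_i$ equals $h(u)+1$ for a light child $u$ of $v_i$, so there are at most $2n$ merge pairs. Each involves at most one child that is not light. A light child $u$ takes part in $h(u)+2$ merges. This gives the total $4n$.

For fixed $p$, the sequence of pairs $(i,i-p)$, $i\ge p$, starts with a merge pair. Each filter pair strictly enlarges the tag, and only a merge pair can shrink it. So there are at most $c$ filter pairs per merge pair.
\end{proof}

Let $e_i(p)=E_i(i-p)$ for $p\le i$. By Lemma~\ref{lem:short}, this is $\infty$ when $p<0$. If $(i,r)$ is not active, then every finite entry $D_{i-1}(r-1,A)$ has $L_i\subseteq A$; for $r>i$ there are no finite entries. With $p=i-r$, equations \eqref{eq:farD} and \eqref{eq:farU} then give
\begin{align}
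D_i(r,\cdot)&=D_{i-1}(r-1,\cdot),\qquad e_i(p)=e_{i-1}(p),\label{eq:idleD}\\
U_i(r,X)&=\begin{cases}\min\{e_{i-1}(p),e_{i-1}(p-1),U_{i-1}(r+1,X)\}&\text{if }L_i\subseteq X,\\ e_{i-1}(p)&\text{otherwise.}\end{cases}\label{eq:idleU}
\end{align}
Unrolling~\eqref{eq:idleU} refers to many earlier versions of the array $e$. The next lemma shows that the entries it needs have not been overwritten.

\begin{lemma}\label{lem:query}
Given $i$, $r\ge0$ and $X$, put $q=i+r$. Let $a$ be the largest $j\le i$ such that $(j,q-j)$ is active, and let $b$ be the largest $j\le i$ with $L_j\not\subseteq X$. Either index is $-1$ if there is no such $j$. Then
\[
U_i(r,X)=\begin{cases}
\displaystyle\min_{2b-q\le p\le 2i-q}e_i(p)&\text{if }b>a,\\[2ex]
\displaystyle\min\Bigl\{U_a(q-a,X),\ \min_{2a-q<p\le 2i-q}e_i(p)\Bigr\}&\text{if }b\le a.
\end{cases}
\]
\end{lemma}

\begin{proof}
Apply~\eqref{eq:idleU} to the pairs $(j,q-j)$ for $j=i,i-1,\dots$. Each $j>\max\{a,b\}$ contributes $e_{j-1}(2j-q)$ and $e_{j-1}(2j-q-1)$. The process ends with $e_{b-1}(2b-q)$ if $b>a$, and with $U_a(q-a,X)$ otherwise.

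It remains to show that $e_{j-1}(p)=e_i(p)$ whenever $a<j\le i$ and $p\le2j-q$. For $j\le j'\le i$,
\[
j'-p\ \ge\ j'-2j+q\ \ge\ q-j'\ >\ \rho_{j'},
\]
where the last step uses $j'>a$. Thus $(j',j'-p)$ is not active, and \eqref{eq:idleD} applies at every such $j'$.
\end{proof}

\noindent{\bf The algorithm.}
After step $i$ on the current path, we hold the following data.
\begin{itemize}
\item For each $0\le p\le i$, the table $D_i(i-p,\cdot)$ and the tag $\Lambda_i(p)$.
\item The stack $e_i(0),\dots,e_i(i)$ of Lemma~\ref{lem:stack}, with $\infty$ stored as $n+1$.
\item For each $q$, the last $a\le i$ with $(a,q-a)$ active, if there is one, and the table $U_a(q-a,\cdot)$.
\item For each $X\subseteq[c]$, the last $b\le i$ with $L_b\not\subseteq X$.
\end{itemize}
By Lemmas~\ref{lem:short} and~\ref{lem:query}, any entry of $D_i$, $E_i$ or $U_i$ is then available in constant amortized time.

Step $i$ scans $r=0,1,\dots$ until it meets a pair that is not active. For a merge pair it performs a merge without the short children. A light child is removed from the list of children, and the colors of its subtree are added to $L$, when it first becomes short. For a filter pair it evaluates \eqref{eq:farD} and \eqref{eq:farU} in $\Oh(c2^c)$ time by Lemma~\ref{lem:cover}.

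After the scan, the data are updated. By~\eqref{eq:idleD} and the definition of the tags, only the positions $p\in[i-\rho_i,i]$ and $q\in[i,i+\rho_i]$ change. In particular, the stack needs $\rho_i$ pops and $\rho_i+1$ pushes. Updating the indices $b$ takes $\Oh(2^c)$ time.

At the top of the path, we write out the tables of $v_m$ for all $r\le m+2$. These include everything its parent will request. At the root, the optimum is $\min_{r\le m}E_m(r)$.

\noindent{\bf Running time of the algorithm.}
By Lemma~\ref{lem:active}, the work outside the merges takes $\Oh(c^22^cn)$ time. With Lemma~\ref{lem:merge}(a), the merges take $\Oh(4^cn)$ time.

To use parts (b) and (c), we embed $(\min,+)$ in a ring as in~\cite{bhkk}. Choose a cap $\ell'$ and treat entries above it as $\infty$. Since all entries are nonnegative, those up to $\ell'$ remain exact. Represent a finite entry $e$ by $z^e$, and $\infty$ by $0$, in $\mathbb Z[z]/(z^{\ell'+1})$. The results of the products are sums of monomials with positive coefficients, so their lowest degrees are the desired minima. In (b) we return to lowest degrees after each cover product, and in (c) the number of children is bounded. Coefficients therefore have $\Oh(c)$ bits, and a ring operation takes $\ell'(c\log n)^{\Oh(1)}$ time. We double $\ell'$ until the optimum is finite.

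An optimal set is found by backtracking through the stored tables and the positions of the range minima. This visits each vertex at most once. A minimizer for one entry of a cover product is found with one transform, in $\Oh(c2^c)$ time. We have proved our main result.

\begin{theorem}\label{thm:main}
Let $T$ be a tree with $n$ vertices and $c$ colors, and let $\ell$ be the size of its minimum consistent subsets. Such a subset can be computed deterministically
\begin{enumerate}
\item[(i)] in $\Oh(4^cn)$ time;
\item[(ii)] in $3^cn\ell\,(c\log n)^{\Oh(1)}$ time;
\item[(iii)] in $2^cn\ell\,(c\log n)^{\Oh(1)}$ time, if $T$ has bounded degree.
\end{enumerate}
\end{theorem}

\section{Gadgets for the Lower Bounds}\label{sec:gadgets}

Our constructions are easier to describe when a vertex may carry several colors and may be forced into or out of the solution. We first show that these features cost only four extra colors.

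\begin{definition}{\bf Site Instance}\\
A \emph{site instance} is a tree $H$ in which some vertices are \emph{sites}. Each site $s$ has a nonempty set $P(s)$ of colors, its \emph{palette}, and is \emph{mandatory}, \emph{optional} or \emph{forbidden}. Sites have degree at most two. Mandatory sites are leaves, and there is at least one.

For a set $R$ of optional sites, let $R^+$ consist of $R$ and all mandatory sites. A vertex $v$ \emph{sees} the colors in the palettes of $\NN(v,R^+)$. The set $R$ is \emph{feasible} if every site sees its whole palette. Its \emph{weight} is $\sum_{s\in R}|P(s)|$.
\end{definition}

A \emph{fan of depth $\lambda$ at $v$} is a rooted tree, with at most two children per vertex, whose root is joined to $v$ and whose leaves are all at distance $\lambda$ from $v$. We call these leaves its \emph{ends}. It can have any number of ends from $1$ to $2^{\lambda-1}$.

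\noindent{\bf Construction of the colored tree.}
We turn $H$ into a tree $T_H$ in three steps.
\begin{enumerate}
\item Give each mandatory site $s$ a new leaf neighbor $\hat s$, which is a site. Take two new colors, one for each side of the bipartition of the tree. Add the color of the side of $s$ to $P(s)$, and let $P(\hat s)$ consist of the color of the side of $\hat s$. Call all sites that are not forbidden \emph{selectable}.
\item At each selectable site $s$, attach a fan with one end $x_{s,a}$ for each $a\in P(s)$. All these fans have the same depth $\lambda$. Give $x_{s,a}$ two children $y_{s,a}$ and $y'_{s,a}$. Color the tree built so far properly with two further new colors.
\item Attach to $y_{s,a}$ two leaves of colors $a$ and $C(y_{s,a})$. Attach to $y'_{s,a}$ two leaves of colors $C(x_{s,a})$ and $C(y'_{s,a})$. These $4|P(s)|$ leaves are the \emph{tips} of $s$. At each forbidden site $s$, attach a path with one vertex of each color in $P(s)$.
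\end{enumerate}
The tree $T_H$ has polynomial size, and it is subcubic if $H$ is. Let $p$ be the number of vertices $x_{s,a}$, so that there are $4p$ tips.

\begin{lemma}\label{lem:sites}
The consistent subsets of $T_H$ are the following.
\begin{itemize}
\item For each feasible set $R$, the set of all tips of the sites in $R^+$ and of the sites $\hat s$. Its size is four times the weight of $R$ plus a number independent of $R$, and is at most $4p$.
\item Exactly $12^p$ further sets, each of size greater than $4p$.
\end{itemize}
\end{lemma}

\begin{proof}
Let the \emph{core} consist of all vertices other than the tips and the vertices $y_{s,a},y'_{s,a}$. It is connected, and no core vertex has a neighbor of its own color. So if a consistent set $S$ contains a neighbor of a core vertex, it contains that vertex too. Hence either $S$ contains the core, or $S$ consists of tips.

\noindent\textbf{Case 1: $S$ contains the core.}
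The conditions on the remaining vertices are independent for the different $y_{s,a}$ and $y'_{s,a}$. At $y_{s,a}$, we must take the tip of color $a$, and at least one of $y_{s,a}$ and its other tip. This gives three choices. At $y'_{s,a}$, we either take $y'_{s,a}$ and the tip of color $C(x_{s,a})$, or omit $y'_{s,a}$ and take the tip of color $C(y'_{s,a})$. In both cases the other tip is free, which gives four choices. There are thus $12^p$ sets. Each has more than $p$ vertices in the core and at least $3p$ outside it.

\noindent\textbf{Case 2: $S$ consists of tips.}
Suppose that $S$ contains a tip of $s$. All tips lie at distance $\lambda+2$ from their own site, so the vertices of the gadget at $s$ have all their nearest neighbors in that gadget. For $a\in P(s)$, the tip of color $a$ is the only vertex of this color there, so it is in $S$. Then $d(x_{s,a},S)=2$, which forces the tip of color $C(x_{s,a})$ at $y'_{s,a}$. Each of these two tips forces its sibling, whose only nearest neighbor it would otherwise be. So $S$ contains all tips of $s$, and these satisfy the whole gadget.

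Thus $S$ is the set of all tips of some nonempty set $Z$ of selectable sites. The colors nearest to a vertex $v$ of the tree from Step~1 are the two colors from Step~2 and the palettes of $\NN(v,Z)$. The same colors are nearest to anything attached at a site $v\notin Z$. Hence $S$ is consistent exactly when the palette of every site $v$ is covered by the palettes of $\NN(v,Z)$.

Let $s$ be mandatory. Every set $\NN(v,Z)$ lies on one side of the bipartition. If $\hat s\notin Z$, then $\NN(\hat s,Z)=\NN(s,Z)$ would have to provide both colors from Step~1, which is impossible. So $\hat s\in Z$. If $s\notin Z$, then $\NN(s,Z)$ lies on the side of $\hat s$ and lacks the color of the side of $s$. So $s\in Z$ as well. Now $\hat s$ is nearest to no other site, and the remaining conditions say that the optional sites in $Z$ form a feasible set.
\end{proof}

\noindent{\bf Switch Gadget.}
Reserve two colors $\star$ and $\diamond$. An \emph{anchor} is a mandatory site with palette $\{\star\}$. A vertex $o$ is a \emph{center of radius $\rho\in\{3,4\}$} if an anchor is at distance $\rho$ from $o$ and no optional or mandatory site is closer. Let $\cX$ and $\cZ$ be lists of sets of unreserved colors, with repetitions allowed. The \emph{switch} $(\cX,\cZ)$ at $o$ consists of a new neighbor $b$ of $o$ and the following paths.
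\begin{itemize}
\item For each $X\in\cX$, a path of length $\rho-1$ from $b$ to an optional site with palette $X\cup\{\diamond\}$, called an \emph{offer}. The path continues for three more edges to a mandatory site with the same palette, its \emph{backup}.
\item For each $Z\in\cZ$, a path of length $6$ from $b$ to an optional site with palette $Z\cup\{\star\}$, called a \emph{test}.
\end{itemize}
Given $R$, the switch is \emph{on} if $R$ contains one of its offers, and \emph{off} otherwise. A test $Z$ is \emph{passed} if its switch is off and $o$ sees all of $Z$. Whether a test is passed does not depend on which tests belong to $R$, since tests are too far from the centers.

\begin{lemma}\label{lem:switch}
All sites of a switch see their palettes if and only if $R$ contains every test of the switch that is not passed.
\end{lemma}

\begin{proof}
An offer outside $R$ has its backup at distance $3$, and every other site of $R^+$ is at distance at least $2\rho-2\ge4$. So offers always see their palettes. A test outside $R$ sees the same colors as $b$. If the switch is on, the sites nearest to $b$ are its chosen offers, which lack $\star$. If it is off, the anchor is at distance $\rho+1$ from $b$, while the backups and tests are farther. In that case $b$ sees what $o$ sees, including $\star$.
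\end{proof}

\section{Optimality of Base Three for Dynamic Programming}\label{sec:pure}

A \emph{$(\min,+)$ circuit} has variables and the constant $0$ as inputs. Each gate takes the minimum or the sum of two earlier nodes. The circuit \emph{solves} a colored tree $T$ if, for all nonnegative real costs $(x_v)_{v\in V(T)}$, it outputs the minimum cost of a consistent subset. The circuit may depend on $T$ in any way.

A set $\cF$ of vectors is a \emph{Sidon set} if $f_1+f_2=f_3+f_4$, with all $f_i\in\cF$, implies $\{f_1,f_2\}=\{f_3,f_4\}$. The next lemma is a standard argument for monotone circuits, going back to Schnorr~\cite{schnorr} and Jerrum and Snir~\cite{js}; see also~\cite{gs,jukna}. We include a proof.

\begin{lemma}\label{lem:sidon}
Suppose that the incidence vectors of the minimum consistent subsets of $T$ form a Sidon set $\cF$ with $|\cF|\ge2$. Then every circuit solving $T$ has at least $|\cF|/2$ gates.
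\end{lemma}

\begin{proof}
By distributivity, each node $u$ computes a minimum of linear forms with nonnegative integer coefficient vectors. Let $X_u$ be the set of these vectors that have the least coordinate sum. Evaluate the output at $\mathbf 1+\delta y$, for arbitrary $y$ and small $\delta\ge0$. We find that every linear function has the same minimum on $X_{\rm out}$ and on $\cF$, so these sets have the same convex hull. The integer points of a $0/1$ polytope are exactly its vertices. Hence $X_{\rm out}=\cF$.

At a sum gate, $X_u=X_{u'}+X_{u''}$. Bypass each minimum gate whose inputs have different values at $\mathbf 1$, keeping the smaller input. This changes no $X_u$, and now $X_u=X_{u'}\cup X_{u''}$ at minimum gates. Let $Y_u=\{y:X_u+y\subseteq\cF\}$. The identity $(x+y)+(x'+y')=(x+y')+(x'+y)$ shows that $|X_u|\ge2$ implies $|Y_u|\le1$.

Given $f\in\cF$, walk down from the output while keeping $|X_u|\ge2$ and $f\in X_u+Y_u$. At a sum gate, some input has at least two vectors, and moving there preserves both conditions. At a minimum gate, $f\in X_{u'}+Y_u$ for some input $u'$, and $Y_u\subseteq Y_{u'}$. Move to $u'$ if $|X_{u'}|\ge2$, and stop otherwise. The walk must stop, since each input of the circuit has one vector. When it stops, $X_{u'}$ and $Y_u$ are singletons, so the wire from $u'$ to $u$ determines $f$. There are therefore at least $|\cF|$ wires.
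\end{proof}

\noindent{\bf Construction.}
Take disjoint \emph{blocks} $\Gamma_1,\dots,\Gamma_g$ of $3m$ colors each, and further colors $\pi_j,\pi'_j$ for $j\in[g]$. Take adjacent vertices $o$ and $o'$, and join an anchor to $o'$ by a path of length $3$. We use $o'$ as a center of radius $3$ and $o$ as a center of radius $4$. Attach the following.
\begin{itemize}
\item At $o$, a forbidden leaf with palette $\{\pi_j,\pi'_j:j\in[g]\}$.
\item At $o'$, an \emph{inner} switch $(j,Y)$ for each $m$-set $Y\subseteq\Gamma_j$. Its only offer is $Y\cup\{\pi'_j\}$. It tests all $m$-subsets of each of the other blocks.
\item At $o$, an \emph{outer} switch $(j,Y,A)$ for all $Y\subset A\subseteq\Gamma_j$ with $|Y|=m$ and $|A|=2m$. Its only offer is $(A\setminus Y)\cup\{\pi_j\}$. It tests all $2m$-subsets of each block, except for $A$.
\end{itemize}
Let $W$ be the total weight of these tests. Finally, add $W+1$ tests of the empty set to every switch. Call the resulting site instance $H$.

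\begin{lemma}\label{lem:family}
The tree $T_H$ has exactly $\bigl(\binom{3m}{m}\binom{2m}{m}\bigr)^g$ minimum consistent subsets, and their incidence vectors form a Sidon set.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:sites}, it suffices to prove this for the feasible sets of minimum weight. By Lemma~\ref{lem:switch}, such a set consists of some offers and of exactly the tests that are not passed.

The center $o'$ sees the anchor and the chosen inner offers, while $o$ sees the anchor and all chosen offers. The forbidden leaf thus requires an inner and an outer switch to be on in every block. Each switch that is on pays for its $W+1$ empty tests. So in an optimal set exactly one inner switch $(j,Y_j)$ and one outer switch $(j,Y'_j,A_j)$ are on for each $j$. Within $\Gamma_j$, the center $o'$ sees $Y_j$, and $o$ sees $B_j=Y_j\cup(A_j\setminus Y'_j)$.

The weight of the chosen offers, empty tests and inner tests is the same for all these choices. By symmetry, all $2m$-subsets of blocks are tested by the same number $\mu\ge g$ of outer switches. The number of passed outer tests of $2m$-subsets of $\Gamma_j$ is
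\[
\begin{cases}\mu-g+1&\text{if }B_j=A_j,\\ \mu-g&\text{if }|B_j|=2m\text{ and }B_j\ne A_j,\\ 0&\text{if }|B_j|<2m.\end{cases}
\]
So the weight is minimum exactly when $B_j=A_j$, that is, $Y_j=Y'_j$, for every $j$. The optimal sets therefore correspond to the sequences $\mathbf u=(Y_1,A_1,\dots,Y_g,A_g)$ with $Y_j\subset A_j$. This gives the count.

Let $\chi(\mathbf u)$ be the incidence vector of the optimal set for $\mathbf u$. Fix two positions of the sequence and a value for each. We claim that the indicator of $\mathbf u$ taking these two values is an affine function of $\chi(\mathbf u)$. The indicator $\alpha_\sigma$ that a switch $\sigma$ is on is a coordinate of $\chi(\mathbf u)$. This handles the two positions of one block. It also shows that, for $Z\subseteq\Gamma_i$, the indicator $\beta_Z$ of $Z\in\{Y_i,A_i\}$ is a sum of coordinates. The coordinate of a test $Z$ in a switch $\sigma$ of another block is $1-(1-\alpha_\sigma)\beta_Z$. Hence $\alpha_\sigma\beta_Z$ is affine in $\chi(\mathbf u)$. Inner switches now give the pairs $(Y_j,Y_i)$, and sums over outer switches give the pairs $(Y_j,A_i)$ and $(A_j,A_i)$. This proves the claim.

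Suppose that $\chi(\mathbf u)+\chi(\mathbf u')=\chi(\mathbf v)+\chi(\mathbf v')$. By the claim, the restrictions of $\mathbf u,\mathbf u'$ to any two positions form the same multiset as those of $\mathbf v,\mathbf v'$. If $\mathbf u=\mathbf u'$, all four sequences are equal. Otherwise, fix a position where $\mathbf u$ and $\mathbf u'$ differ, and assume by symmetry that $\mathbf v$ agrees with $\mathbf u$ there. Pairing this position with each of the others gives $\mathbf v=\mathbf u$ and $\mathbf v'=\mathbf u'$.
\end{proof}

The tree $T_H$ has $c=(3m+2)g+6$ colors, and for fixed $m$ it has $g^{\Oh(1)}$ vertices. Moreover, $\binom{3m}{m}\binom{2m}{m}=3^{3m-o(m)}$. Fixing a large $m$ and letting $g$ grow, we obtain the counterpart of the second statement of Theorem~\ref{thm:three}.

\begin{theorem}\label{thm:pure}
For every $\varepsilon\in(0,1)$ and infinitely many $c$, there is a $c$-colored tree with $c^{\Oh(1)}$ vertices such that every $(\min,+)$ circuit solving it has at least $(3-\varepsilon)^c$ gates.
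\end{theorem}

\section{Hardness of Counting Consistent Subsets on Trees}\label{sec:count}

We encode truth assignments by pairs $Y\subseteq A$ of color sets. The set $A$ is seen by a center, whereas $Y$ appears only as an index in an inclusion--exclusion formula. Cygan et al.~\cite{cygan} use cancellation in a related way to prove hardness of counting set covers modulo two. Encoding variables in groups follows Lokshtanov, Marx and Saurabh~\cite{lms}. We need an encoding in which each variable can be read from $A$ alone or from $Y$ alone.

\begin{lemma}\label{lem:code}
For large $m$, there are integers $s,t$ with $2^{s+t}=3^{3m-o(m)}$ and maps $\xi:\binom{[3m]}{2m}\to\{0,1\}^s$ and $\eta:\binom{[3m]}{m}\to\{0,1\}^t$ such that every element of $\{0,1\}^{s+t}$ equals $(\xi(A),\eta(Y))$ for some $Y\subset A$.
\end{lemma}

\begin{proof}
Take the largest $s,t$ with $2^s\le\binom{3m}{m}$ and $2^t\le\binom{2m}{m}/(4m)$. Let $\xi$ be any surjection, and choose $\eta$ uniformly at random. For given $A$ and $y\in\{0,1\}^t$, the probability that no $m$-subset of $A$ is mapped to $y$ is at most $e^{-4m}$. There are at most $27^m<e^{4m}$ pairs $(A,y)$, so some $\eta$ works for all of them.
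\end{proof}

\noindent{\bf Reduction.}
Let $\theta$ be a CNF formula with $N$ variables and $M$ clauses, and fix $m$. After padding, split the variables into $g=\lceil N/(s+t)\rceil$ groups of size $s+t$. Give group $j$ a block $\Gamma_j$ of $3m$ colors, and let $\Gamma$ be the union of the blocks. Through $\xi$, a $2m$-subset of $\Gamma_j$ assigns the first $s$ variables of the group. Through $\eta$, an $m$-subset assigns the other $t$. Define $q=M+2g$ pairs of lists $(\cX_i,\cZ_i)$.
\begin{itemize}
\item For each clause, $\cX_i$ lists the $m$-subsets of blocks whose assignments make one of its literals true, and $\cZ_i$ lists the $2m$-subsets with this property.
\item For each block there are two pairs. In the first, $\cX_i$ lists all its $m$-subsets and $\cZ_i$ is empty. In the second, $\cZ_i$ lists all its $2m$-subsets and $\cX_i$ is empty.
\end{itemize}
Let $J$ be $2|\Gamma|$ plus the total length of these lists, and put $K=J(2|\Gamma|+1)$.

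The site instance has a center $o$ of radius $3$, joined to an anchor by a path of length $3$. For each $i\in[q]$, attach the switch $(\cX_i,\cZ_i)$ with $K$ copies of the empty set added to both lists. Attach two more switches. One has no offers and tests every singleton of $\Gamma$ exactly $J$ times. The other has no tests and offers every singleton exactly $J$ times.

\begin{lemma}\label{lem:count}
Satisfiability of $\theta$ can be decided in polynomial time from the number $F$ of feasible sets.
\end{lemma}

\begin{proof}
Let $\sigma_i(Y)$ count the members of $\cX_i$ contained in $Y$, and let $\tau_i(A)$ count the members of $\cZ_i$ contained in $A$. The added empty sets are not counted. For $Y\subseteq A\subseteq\Gamma$, put
\[
\omega(Y,A)=\prod_{i=1}^q\bigl(2^{\sigma_i(Y)}+2^{\tau_i(A)}-2\bigr)\ \ge0 .
\]
This is positive exactly when $\sigma_i(Y)+\tau_i(A)>0$ for all $i$. In that case, $Y$ has at least $m$ colors and $A$ has at least $2m$ colors in every block. So $|Y|+|A|\ge|\Gamma|$, and in the case of equality $(Y,A)$ encodes a satisfying assignment. Conversely, by Lemma~\ref{lem:code} every satisfying assignment arises in this way.

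Let $\Omega_k$ be the sum of $\omega(Y,A)$ over the pairs with $|Y|+|A|=k$. We have shown that $\Omega_k=0$ for $k<|\Gamma|$, and that $\Omega_{|\Gamma|}>0$ if and only if $\theta$ is satisfiable. There are $3^{|\Gamma|}$ pairs, and $2^\sigma+2^\tau-2<2^{\sigma+\tau}$, so $\sum_k\Omega_k<2^J$.

Now count the feasible sets in which the chosen offers provide exactly the subset $A$ of $\Gamma$. By Lemma~\ref{lem:switch}, each passed test may be taken or not, and all other tests must be taken. Keeping these multiplicities fixed, apply inclusion--exclusion over a set $Y\subseteq A$ that contains all chosen offered sets. Switch $i$ contributes $2^{K+\tau_i(A)}$ when off and $2^{K+\sigma_i(Y)}-1$ when on. The last two switches contribute $2^{J|A|}$ and $2^{J|Y|}$. Hence
\[
F=\sum_{Y\subseteq A\subseteq\Gamma}(-1)^{|A\setminus Y|}\,2^{J(|Y|+|A|)}\prod_{i=1}^q\bigl(2^{K+\sigma_i(Y)}+2^{K+\tau_i(A)}-1\bigr).
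\]
Modulo $2^{K+1}-1$, we may replace each $-1$ in the product by $-2^{K+1}$. This gives
\[
F\equiv2^{Kq}\,\Sigma\pmod{2^{K+1}-1},\qquad\text{where}\quad \Sigma=\sum_k(-2^J)^k\,\Omega_k .
\]
The modulus is odd and $|\Sigma|<2^K$, so $F$ determines the integer $\Sigma$. Reducing $\Sigma/(-2^J)^{|\Gamma|}$ modulo $2^J$ gives $\Omega_{|\Gamma|}$.
\end{proof}

\begin{theorem}\label{thm:count}
Under the CNF-SAT hypothesis, there is no $\varepsilon>0$ for which the consistent subsets of a tree can be counted in $(3-\varepsilon)^cn^{\Oh(1)}$ time.
\end{theorem}

\begin{proof}
Fix $m$ so large that $(3-\varepsilon)^{3m}<2^{s+t}$. The tree obtained from the site instance has size polynomial in $N+M$ and has $3mg+6$ colors. By Lemma~\ref{lem:sites}, it has $F+12^p$ consistent subsets. By Lemma~\ref{lem:count}, the assumed algorithm would decide $\theta$ in $\gamma^N(N+M)^{\Oh(1)}$ time, where $\gamma=(3-\varepsilon)^{3m/(s+t)}<2$.
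\end{proof}

\section{Hardness of \mcs on Subcubic Trees}\label{sec:cubic}

We finally show that the base in Theorem~\ref{thm:main}(iii) is optimal.

\noindent{\bf Reduction.}
Let $\theta$ have $N$ variables and $M\ge1$ nonempty clauses. Fix $m$, and put $s=\lfloor\log_2\binom{2m}{m}\rfloor$. Split the variables into $g=\lceil N/s\rceil$ groups of size at most $s$. Give group $j$ a block $\Gamma_j$ of $2m$ colors, and map the $m$-subsets of $\Gamma_j$ onto the assignments of the group. Let $\Gamma$ be the union of the blocks, and take further colors $\pi_0,\dots,\pi_g$. Choose $\lambda$ just large enough for the fans below to exist, and start from a vertex $o$.
\begin{enumerate}
\item Attach a fan of depth $\lambda$ at $o$. One end is an anchor. The other ends are optional \emph{variable sites}, one with palette $Z\cup\{\pi_j\}$ for each $j\in[g]$ and each $m$-set $Z\subseteq\Gamma_j$.
\item Attach a second fan of depth $\lambda$ at $o$, with an end $t_i$ for each clause $i$. Attach to $t_i$ a forbidden leaf with palette $\Gamma\cup\{\pi_0,\dots,\pi_g\}$.
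\item Attach a fan of depth $2\lambda$ at $t_i$. Its ends are optional \emph{clause sites}, one with palette $(\Gamma\setminus Z)\cup\{\pi_0\}$ for each $m$-subset $Z$ of a block whose assignment makes a literal of clause $i$ true.
\item Attach to every optional site a mandatory leaf with the same palette.
\end{enumerate}

\begin{lemma}\label{lem:cubic}
The formula $\theta$ is satisfiable if and only if there is a feasible set of weight at most $g(m+1)+M(|\Gamma|-m+1)$.
\end{lemma}

\begin{proof}
By Step~4, only the forbidden leaves impose conditions. The sites of $R^+$ nearest to $t_i$ are at distance $2\lambda$. They are the anchor, the chosen variable sites, and the chosen sites of clause $i$.

$(\Rightarrow)$ Choose variable sites $Z_1,\dots,Z_g$ that encode a satisfying assignment. For each clause, choose the clause site of some $Z_j$ that satisfies it. Every forbidden leaf then sees its palette, and the weight is as stated.

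$(\Leftarrow)$ The colors $\pi_0,\dots,\pi_g$ force a site for every clause and a variable site $Z_j$ for every block. These use up the allowed weight. If the site chosen for clause $i$ belongs to the set $Z$, then the colors of $Z$ must come from the variable sites. Hence $Z=Z_j$ for some $j$. So the assignment encoded by $Z_1,\dots,Z_g$ satisfies every clause.
\end{proof}

\begin{theorem}\label{thm:cubic}
Under the CNF-SAT hypothesis, there is no $\varepsilon>0$ for which \mcs on trees of maximum degree three can be solved in $(2-\varepsilon)^cn^{\Oh(1)}$ time.
\end{theorem}

\begin{proof}
The site instance gives a subcubic tree of polynomial size with $(2m+1)g+6$ colors. By Lemmas~\ref{lem:sites} and~\ref{lem:cubic}, the size of its minimum consistent subsets decides $\theta$. Since $s=2m-\Oh(\log m)$, we can fix $m$ with $(2-\varepsilon)^{2m+1}<2^s$. The assumed algorithm then contradicts the hypothesis.
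\end{proof}

\section{Conclusion}

For every fixed number of colors, \mcs on trees can be solved in linear time. When a polynomial factor is allowed, the optimal base of the exponential is $3$ for $(\min,+)$ circuits. Under the CNF-SAT hypothesis, it is also $3$ for counting, and it is $2$ for minimization on subcubic trees.

Two questions remain open. The first is whether minimization on trees of unbounded degree admits a base below $3$. Theorems~\ref{thm:pure} and~\ref{thm:count} show that such an algorithm could not be a $(\min,+)$ recurrence valid for all vertex costs and, under the hypothesis, could not extend to counting. The second is whether base $3$ and linear dependence on $n$ can be achieved together, which would require removing the factor $\ell$ and the logarithmic factors from Theorem~\ref{thm:main}(ii).

\end{document}
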